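\documentclass[aps,prd,twocolumn,amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}

\begin{document}
\title{Causality and birefringence of field disturbances in effective Yang-Mills theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wave fronts are studied for effective Yang-Mills Lagrangians with arbitrary dependence on the invariants of the field strength. Given the trace anomaly of an asymptotically free theory, a background admits a causal Lagrangian if and only if the complex matrix $H_i^a+iE_i^a$ has rank three. An explicit such Lagrangian is presented. Whenever propagation is causal, the anomaly forces birefringence. It is also proved that, for two or more gauge fields, every causal Lagrangian without birefringence is quadratic. The optical property that distinguishes Born-Infeld electrodynamics therefore has no non-Abelian counterpart.
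\end{abstract}

\maketitle

\section{Introduction}
A strong gauge field acts on its own disturbances as an optical medium, usually a birefringent one \cite{birula}. For a single Abelian field this medium is well understood. The necessary and sufficient conditions for causality are known \cite{spl}, and they fix the sign of the trace of the energy-momentum tensor \cite{rt24}. Among nonlinear theories with a Maxwell limit, only Born-Infeld electrodynamics has no birefringence \cite{boillat,rt22}.

Less is known in the non-Abelian case. De Lorenci and Li \cite{dl} studied the Lagrangian of Pagels and Tomboulis \cite{pagels}, which depends only on $F\doteq F^{a}_{\mu\nu}F^{a\mu\nu}$. After an isotropic average they concluded that birefringence can occur if a certain function $G$ of the running coupling lies in a non-negative interval. Both couplings they examined give $G<0$, and with it a superluminal ray. Shabad and Usov \cite{shabad} found that the one-loop Lagrangian \cite{savvidy} violates the convexity required by causality, on backgrounds with a single color direction. Subluminality bounds are known for gluonic operators of dimensions six and eight \cite{ghosh}, and non-Abelian Born-Infeld models with two invariants remain in use \cite{diez}.

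A Yang-Mills field has many more invariants \cite{roskies}. Here all of them are kept, with no averaging and no weak-field expansion. We determine exactly on which backgrounds the anomaly of an asymptotically free theory is compatible with causality. They include the isotropic ones, where the condition $G\geq0$ turns out to be a consequence of the one-invariant ansatz. We then show that on every causal background with this anomaly birefringence \emph{must} occur, and we find all causal theories of several gauge fields that are free of it.

Section II sets up the light cone conditions. Section III relates causality to the trace anomaly. Section IV gives the exact velocities in an isotropic field and a lower bound on their splitting. Section V decides when a single effective geometry exists, and Section VI concludes.

We use the signature $(+,-,-,-)$ and $c=\hbar=1$. The indices $a,b=1,\dots,N$ label the generators of a compact gauge group, and $i,j,\dots$ are spatial. A dot between vectors denotes the bilinear product, without complex conjugation. A vector $n\in\mathbb{C}^3$ is null if $n\cdot n=0$.

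\section{Light cone conditions}
\subsection{Field equations for many-parameter theories}
Collect the color electric and magnetic fields in a complex $3\times N$ matrix $\Psi$, and define
\begin{equation}
\Psi^a_i\doteq H^a_i+iE^a_i,\qquad M^{ab}\doteq\Psi^a\cdot\Psi^b .
\end{equation}
Then $F=2\re\tr M$. Proper orthochronous Lorentz transformations act as $\Psi\to O\Psi$, with $O\in SO(3,\mathbb{C})$. The \emph{rank} $r$ of a background is the rank of $\Psi$. It is Lorentz and gauge invariant, and $r=3$ is generic for non-Abelian groups. Ranks of this kind underlie the algebraic classification of gauge fields \cite{wang}.

The Lagrangian $L$ is any real, smooth, gauge invariant function of the polynomial Lorentz invariants of $\Psi$, defined on an open set of their values. Put
\begin{equation}
\Phi\doteq-\frac{\partial L}{\partial H}+i\frac{\partial L}{\partial E},
\qquad dL=-\re(\Phi^a\cdot d\Psi^a).
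\end{equation}
Lorentz invariance gives
\begin{equation}
\Phi(O\Psi)=O\,\Phi(\Psi).
\label{cov}
\end{equation}
With $D_\mu$ the covariant derivative, the evolution equations are
\begin{equation}
D_0\re\Psi=-\vec D\times\im\Psi,\quad D_0\im\Phi=\vec D\times\re\Phi .
\end{equation}
The constraints are $\vec D\cdot\re\Psi=\vec D\cdot\im\Phi=0$.

\subsection{Wave fronts and causality}
Let the potential and $\Psi$ be continuous across a front, and let $(\partial_0\Psi,\nabla\Psi)$ jump by $(-\omega,k)\psi$, with $\psi=h+ie$ \cite{hadamard}. The commutator terms do not jump. Writing $\phi\doteq d\Phi(\psi)$, we obtain
\begin{equation}
\omega\re\psi=k\times\im\psi,\quad \omega\im\phi=-k\times\re\phi .
\label{jump}
\end{equation}
For $\omega\neq0$ the constraints add nothing. The second derivative of $L$ in the direction $\psi$ is
\begin{equation}
\chi(\psi)=-\re(\phi^a\cdot\psi^a)=e\cdot Ae+2e\cdot Ch-h\cdot Bh ,
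\end{equation}
where $A,B,C$ are real $3N\times3N$ matrices. The energy density of a disturbance is $(e\cdot Ae+h\cdot Bh)/2$.

We call a background \emph{causal} if there is an inertial frame in which $A>0$, $B>0$, and no front is faster than light. The positivity excludes ghosts and gradient instabilities; compare the Abelian analysis of hyperbolicity in \cite{abalos}.

Take $|k|=1$. The first of Eqs.~(\ref{jump}) is solved by $\psi=k\times p+i\omega p$, with $p$ real. The second says that $p$ lies in the kernel of the quadratic form
\begin{equation}
Q_\omega(p)\doteq\chi(k\times p+i\omega p).
\end{equation}
Two tests follow.
\begin{enumerate}
\item[(a)] If $A>0$ and $Q_1$ takes a negative value, there is a superluminal front. Indeed $Q_\omega>0$ for large $\omega$, so its lowest eigenvalue vanishes at some $\omega>1$.
\item[(b)] If $A,B>0$ and $Q_1>0$ for every unit $k$, all fronts are subluminal. Indeed $Q_\omega(p)$ is convex in $\omega$ and $Q_0(p)\le0$, so $Q_\omega>0$ for $\omega\geq1$.
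\end{enumerate}
The disturbances entering $Q_1$ are exactly those of the form
\begin{equation}
\psi^a=c^an+i\rho^ak,\qquad c\in\mathbb{C}^N,\quad\rho\in\mathbb{R}^N,
\label{light}
\end{equation}
where $k\times n=in$. The vector $n$ is null and orthogonal to $k$, and every null vector occurs for some $k$.

\section{Wave propagation with a trace anomaly}
\subsection{The effective Lagrangian}
Let $\cD\doteq E\cdot\partial_E+H\cdot\partial_H$. The trace $\Theta$ of the energy-momentum tensor satisfies
\begin{equation}
\Theta=2\cD L-4L,\qquad \cD\Theta=2[\chi(\Psi)-\cD L].
\label{trace}
\end{equation}
Thus the trace determines $L$ only up to an invariant that is homogeneous of degree two in the fields. The choice made in \cite{pagels,dl}, with the overall sign appropriate to positive energy, is
\begin{equation}
L_{PT}=-\frac{F}{4\bar g(t)^2},\qquad t\doteq\log\frac{F}{\mu^4},
\end{equation}
where $F>0$ and $d\bar g/dt=\beta(\bar g)$. Set $\zeta\doteq(1+d/dt)\bar g^{-2}$ and $\dot\zeta\doteq d\zeta/dt$. Every Lagrangian with the same trace as $L_{PT}$ obeys
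\begin{equation}
\Theta=\frac{2\beta(\bar g)}{\bar g^3}F,\qquad \cD\Theta=-2F\dot\zeta .
\label{anom}
\end{equation}

In an asymptotically free theory $\beta=-b_0g^3/2+\cdots$ with $b_0>0$. Then $\dot\zeta=b_0+O(\bar g^2)$, and $\cD\Theta<0$ for strong fields. The two examples of \cite{dl}, namely $\bar g^{-2}=b_0t$ and $\bar g^{-2}\propto e^{at}$ with $a>0$, both have $\cD\Theta<0$. The function used there is $G=-\dot\zeta/2\zeta$, which we extend to any Lagrangian by
\begin{equation}
G\doteq-\frac{\cD\Theta}{8\,\cD L}.
\label{G}
\end{equation}

\subsection{Backgrounds of rank at most two}
If $r\le2$, all the $\Psi^a$ are orthogonal to some $q\neq0$. Suppose first that $q$ is not null. The plane orthogonal to $q$ is then spanned by two null vectors, and
\begin{equation}
\Psi^a=c_+^an_++c_-^an_- .
\end{equation}
Complex rotations about $q$ multiply $n_\pm$ by arbitrary reciprocal factors. Hence, for small real $x$,
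\begin{equation}
L(\Psi+xc_+n_+)=L(\sqrt{1+x}\,\Psi).
\end{equation}
Differentiating twice at $x=0$ and using Eq.~(\ref{trace}), we find
\begin{equation}
\chi(c_+n_+)=\tfrac18\,\cD\Theta .
\label{key}
\end{equation}
This disturbance has the form (\ref{light}), so test (a) applies if $\cD\Theta<0$.

If $q$ is null, then $\Psi^a=c^aq+c'^aq'$, with $q'\cdot q'=1$ and $q\cdot q'=0$. Rotations about $q'$ rescale $q$, so the Lorentz orbit of $\Psi$ accumulates at $c'q'$. This limit has the same invariants as $\Psi$ and belongs to the previous case. If $\cD\Theta<0$, then $\chi$ is negative there on a color vector times a null vector. By continuity the same holds at nearby points of the orbit, and by Lorentz invariance it holds at $\Psi$.

Therefore, \emph{if $r\le2$ and $\cD\Theta<0$, there is a superluminal front in every frame with $A>0$, whatever the Lagrangian.} For a single color direction this reduces to the known Abelian obstruction \cite{shabad,spl}.

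The components of a covariantly constant field commute, so they lie in a Cartan subalgebra. The obstruction thus covers every covariantly constant background of $SU(2)$ and $SU(3)$ with $\cD\Theta<0$.

\subsection{Backgrounds of rank three}
Let $\langle M,m\rangle\doteq\re\tr(M^\dagger m)$, with norm $\|\cdot\|$, and consider
\begin{equation}
L_\lambda\doteq L_{PT}+\frac{\lambda}{2}K,\qquad K\doteq\|M\|,
\label{model}
\end{equation}
where $\lambda>0$ is constant. The invariant $K$ is homogeneous of degree two, so $L_\lambda$ has exactly the trace (\ref{anom}). The added term is of relative order $\bar g^2$, like a one-loop correction. For $N=1$ it is the square root appearing in ModMax electrodynamics \cite{modmax}, from which we borrow it.

Define $m\doteq\Psi^T\psi+\psi^T\Psi$ and $m'\doteq\psi^T\psi$, and let $m^\perp$ be the part of $m$ orthogonal to $M$. Direct differentiation gives
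\begin{align}
\chi(\psi)={}&-\zeta\re\tr m'+\frac{\lambda}{K}\langle M,m'\rangle\nonumber\\
&+\frac{\lambda}{2K}\|m^\perp\|^2-\frac{\dot\zeta}{F}(\re\tr m)^2 .
\label{hess}
\end{align}

We first choose a frame. For $r=3$ the matrix $R\doteq\Psi\Psi^\dagger$ is positive definite, so $\tr(ORO^\dagger)$ attains a minimum on $SO(3,\mathbb{C})$. At the minimum, stationarity under boosts gives $\im R=0$. Since $M^\dagger M=\Psi^\dagger\bar R\Psi$, the eigenvalues $\sigma_1\geq\sigma_2\geq\sigma_3>0$ of $R$ in this frame are the nonzero singular values of $M$. In particular
\begin{equation}
\sigma_1\le K,\quad |\Psi|^2\le\sqrt3K,\quad \nu\doteq\frac{\sigma_3}{K}\le\frac1{\sqrt3}.
\end{equation}
We now show that, for $\dot\zeta\geq0$, the background is causal whenever
\begin{equation}
\frac{8\dot\zeta K}{\nu^2F}<\lambda\le\frac{\zeta}{5}.
\label{window}
\end{equation}

For the energy we use $\|m'\|\le|\psi|^2$, $\|m\|^2\le4K|\psi|^2$ and $|\tr m|^2\le4\sqrt3K|\psi|^2$. Since Eq.~(\ref{window}) implies $\dot\zeta K/F<\lambda/24$, Eq.~(\ref{hess}) yields $A\geq\zeta-2\lambda>0$ and $B\geq\zeta-3\lambda>0$.

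Next take a nonzero $\psi$ of the form (\ref{light}). Then $m'=-\rho\rho^T$, so the first three terms of Eq.~(\ref{hess}) add up to at least
\begin{equation}
I\doteq4\lambda|\rho|^2+\frac{\lambda}{2K}\|m^\perp\|^2 .
\end{equation}
Split $m=m_c+m_\rho$ according to the two terms of Eq.~(\ref{light}). Both $\|m_\rho\|$ and $|\tr m_\rho|$ are at most $2\sqrt K|\rho|$. The matrix
\begin{equation}
m_c=c\,(\Psi^Tn)^T+(\Psi^Tn)\,c^T
\end{equation}
has rank at most two, so $|\tr m_c|\le\sqrt2\|m_c\|$.

The distance from $M$ to any matrix of rank at most two is at least $\sigma_3$. The sine of the angle between $M$ and $m_c$ is therefore at least $\nu$, and
\begin{equation}
\nu\|m_c\|\le\|m_c^\perp\|\le\|m^\perp\|+2\sqrt K|\rho| .
\label{angle}
\end{equation}
Using $2\sqrt2+2\nu<4$, we get
\begin{equation}
\nu^2|\tr m|^2\le\big(\sqrt2\|m^\perp\|+4\sqrt K|\rho|\big)^2\le\frac{8K}{\lambda}I .
\end{equation}
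It follows that
\begin{equation}
\chi(\psi)\geq\Big(1-\frac{8\dot\zeta K}{\lambda\nu^2F}\Big)I .
\end{equation}
Finally, $I=0$ would give $\rho=0$ and, by Eq.~(\ref{angle}), $m_c=0$. As $\Psi^Tn\neq0$, this would force $c=0$. Hence $Q_1>0$, and test (b) applies.

The ratios $K/F$ and $\nu$ do not change when $\Psi$ is rescaled, while asymptotic freedom gives $\dot\zeta\to b_0$ and $\zeta\to\infty$ for strong fields. For each rank-three background with $F>0$, one constant $\lambda$ therefore makes all its sufficiently large multiples causal.

An arbitrary trace can be treated as well. The case $\zeta=1$, $\dot\zeta=0$, $\lambda=1/5$ of the estimates does not need $F>0$. It shows that the traceless Lagrangian $L_0=-F/4+K/10$ has $A,B,Q_1>0$ on every rank-three background, in the frame chosen above. These forms are linear in the Lagrangian, and $k$ ranges over a compact sphere. Adding a large multiple of $L_0$ to any $L$ thus makes the given background causal without changing $\Theta$. Together with Section III\,B, this proves our first result.

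\medskip\noindent
\textbf{Result 1.} \emph{Let $L$ have $\cD\Theta<0$ at a background. There is an invariant Lagrangian with the same trace function $\Theta$ for which this background is causal if and only if $r=3$.}

\section{Birefringence in an isotropic field}
Impose the quadratic isotropy conditions of \cite{dl} on the color sums at a point: $E_i^aE_j^a=E^2\delta_{ij}/3$, $H_i^aH_j^a=H^2\delta_{ij}/3$, and $E_i^aH_j^a$ symmetric. Then $R=(E^2+H^2)/3$, so the rank is automatically three. Condition (\ref{window}) becomes
\begin{equation}
4\sqrt3\,\dot\zeta\,\frac{H^2+E^2}{H^2-E^2}<\lambda\le\frac\zeta5 .
\end{equation}

The spectrum can be found exactly for $E=0$ and $H_i^a=H_0\delta_i^a$. Take the group $SU(2)$ and any parity-even $L$, so that $C=0$. The background is invariant under combined space and color rotations. Hence $A$ and $B$ act as numbers $A_j,B_j$ on the trace ($j=0$), antisymmetric ($j=1$) and symmetric traceless ($j=2$) parts of a $3\times3$ matrix.

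By Eqs.~(\ref{jump}), $d\doteq Ae$ is transverse and obeys $\omega^2d=-k\times B(k\times A^{-1}d)$. Let $k$ point along the third axis. The six components $d^a_i$, $i=1,2$, split as follows.
\begin{itemize}
\item The symmetric traceless part of the block $a=1,2$ has $j=2$.
\item The antisymmetric part of that block has $j=1$. Its trace has weights $2/3$ in $j=0$ and $1/3$ in $j=2$. The operator $k\times$ exchanges these two parts.
\item The two components with $a=3$ have equal weights in $j=1$ and $j=2$.
\end{itemize}
The squared velocities are therefore
\begin{align}
v_T^2&=\frac{B_2}{A_2},&
v_V^2&=\frac{B_1+B_2}{4}\Big(\frac1{A_1}+\frac1{A_2}\Big),\nonumber\\
v_S^2&=\frac{2B_0+B_2}{3A_1},&
v_P^2&=\frac{B_1}{3}\Big(\frac2{A_0}+\frac1{A_2}\Big).
\label{speeds}
\end{align}
The tensor ($T$) and vector ($V$) modes are doubly degenerate.

For $L_\lambda$, put $\ell\doteq\lambda/\sqrt3$. Equation (\ref{hess}) gives $A_1=B_1=\zeta-\ell$, $A_0=A_2=\zeta+\ell$, $B_2=\zeta-3\ell$ and $B_0=\zeta-\ell+2\dot\zeta$. Thus
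\begin{align}
v_T^2&=\frac{\zeta-3\ell}{\zeta+\ell},&
v_V^2&=\frac{\zeta(\zeta-2\ell)}{\zeta^2-\ell^2},\nonumber\\
v_S^2&=1-\frac{2(\ell-2\dot\zeta)}{3(\zeta-\ell)},&
v_P^2&=\frac{\zeta-\ell}{\zeta+\ell}.
\end{align}
In a larger group the remaining colors decouple in Eq.~(\ref{hess}), with $A=\zeta+\ell$ and $B=\zeta-\ell$. They travel with velocity $v_P$.

At $\ell=0$ only the mode $S$ is extraordinary, and $v_S^2=1-8G/3$. This is the averaged formula of \cite{dl} at $E=0$. For $\dot\zeta>0$, the energy is positive in this frame and all velocities are at most one exactly when
\begin{equation}
2\dot\zeta\le\ell<\zeta/3 .
\end{equation}
For example, $\bar g^{-2}=b_0t$ with $\ell=2b_0$ is causal and birefringent for every $t>5$.

Now return to an arbitrary parity-even $L$ for $SU(2)$. By symmetry $\Phi$ is a real multiple of $\Psi$ on this background. Antisymmetric $\psi$ are infinitesimal Lorentz transformations, so Eq.~(\ref{cov}) identifies the multiple with both $A_1$ and $B_1$. Then $\cD L=-A_1H^2$ and $\chi(\Psi)=-B_0H^2$, and Eqs.~(\ref{trace}) and (\ref{G}) give $B_0=A_1(1-4G)$.

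Suppose that $A,B>0$, that $G<0$, and that no velocity exceeds one. Put $x=A_2/A_1$ and $y=B_2/A_1$. From $v_S\le1$ we get $0<y\le1+8G$, and from $v_V\le1$ we get $1+x\geq4/(3-y)$. Hence
\begin{equation}
\frac{v_T^2}{v_V^2}=\frac{4y}{(1+x)(1+y)}\le1-\frac{(1-y)^2}{1+y},
\end{equation}
and we conclude that
\begin{equation}
G>-\frac18,\qquad \frac{v_T^2}{v_V^2}\le1-\frac{32G^2}{1+4G}.
\label{bound}
\end{equation}
The first inequality replaces the condition $G\geq0$ of \cite{dl}. It is optimal, since $L_\lambda$ has $G=-\dot\zeta/2(\zeta-\ell)$, which tends to $-1/8$ as $\ell=2\dot\zeta\to\zeta/3$. The second gives a minimum delay of the tensor modes behind the vector modes.

\section{The question of a single effective geometry}
We now allow any Lagrangian and any causal background. Work in a frame with $A,B>0$, and define a real symmetric matrix $\cN$ by
\begin{equation}
V=(\im\psi,\re\phi),\qquad \cN V=(\im\phi,\re\psi).
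\end{equation}
Since $V\cdot\cN V=e\cdot Ae+h\cdot Bh$, we have $\cN>0$. Extend $\cN$ to $\mathbb{C}^3\otimes\mathbb{C}^{2N}$. Introduce the Hermitian operators $S(k)\doteq-ik\times$ on the first factor and $J(\xi,\xi')\doteq(-i\xi',i\xi)$ on the second. Equations (\ref{jump}) become
\begin{equation}
[\omega\cN-S(k)J]V=0 .
\label{pencil}
\end{equation}
For $k\neq0$ there are $2N$ positive, $2N$ negative and $2N$ zero roots $\omega$.

We call the background \emph{free of birefringence} if the positive roots coincide for each $k$, so that all polarizations and colors share one cone. For $N=1$ such linear media are of Maxwell type in some metric, up to an axion term \cite{favaro}. This fails for several fields, as an example below shows, and a different argument is needed.

Assume from now on that the background is causal, is free of birefringence, and has $r\geq2$.

\subsection{An inequality for media with one cone}
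The traces of $\cN^{-1}S(k)J$ and of its square are linear and quadratic in $k$. The two nonzero roots therefore solve
\begin{equation}
\omega^2-2\omega\,s\cdot k-k\cdot\gamma k=0
\label{quadric}
\end{equation}
for some vector $s$ and matrix $\gamma$. The roots have opposite signs, so $\gamma>0$.

Put $u=\gamma^{-1}s$. Choose a real positive matrix $P$ whose adjugate satisfies $(\operatorname{adj}P)^2=\gamma/(1+s\cdot u)$, and set
\begin{equation}
\cN'=P[\cN+S(u)J]P,\quad k'=(\operatorname{adj}P)(k+\omega u).
\end{equation}
Then $P[\omega\cN-S(k)J]P=\omega\cN'-S(k')J$, and the left side of Eq.~(\ref{quadric}) equals $(1+s\cdot u)(\omega^2-|k'|^2)$. It is positive at $\omega=1$, $k=-xu$ for $0\le x\le1$. Thus $\cN+xS(u)J$ is never singular on this interval, and $\cN'>0$.

The medium $\cN'$ has roots $0,\pm|k|$. Write $X=S(k)J$ and $W=\cN'^{-1}$. The operator $WX$ is self-adjoint for the inner product $\cN'$, with kernel $k\otimes\mathbb{C}^{2N}$. So $1-(WX)^2/|k|^2$ is the $\cN'$-orthogonal projector on that kernel, which means that
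\begin{equation}
|k|^2W-WXWXW=k\,\Xi(k)\,k^T,
\label{proj}
\end{equation}
where $\Xi(k)\doteq|k|^2(k_i\cN'_{ij}k_j)^{-1}$ is a $2N\times2N$ matrix.

The left side is polynomial in $k$. Hence $k_1^2\Xi$ and $k_2^2\Xi$ are both polynomial, and so is $\Xi$. Being homogeneous of degree zero, $\Xi$ is a constant $\kappa^{-1}>0$. Consequently
\begin{equation}
\cN'_{ij}=\delta_{ij}\kappa+\epsilon_{ijl}w_l
\label{form}
\end{equation}
for some matrices $w_l$, and Eq.~(\ref{proj}) reads
\begin{equation}
|k|^2\cN'=XWX+\cN'k\,\kappa^{-1}k^T\cN' .
\end{equation}

Evaluate this on $V=n\otimes c$, with $|k|=1$ and $S(k)n=n$. Then $XV=JV$ and $k^T\cN'V=i\,wV$, where $wV\doteq w_lV_l$. We obtain
\begin{equation}
V^\dagger\cN'V=V^\dagger JWJV+(wV)^\dagger\kappa^{-1}wV .
\label{herm}
\end{equation}
For $|n|=1$ the matrices $nn^\dagger=[1-kk^T+S(k)]/2$ span all Hermitian $3\times3$ matrices. Since $c$ is arbitrary, Eq.~(\ref{herm}) holds for every $V$. It can be rearranged as
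\begin{equation}
2(\cN'-J)=(\cN'-J)W(\cN'-J)+w^\dagger\kappa^{-1}w .
\label{squares}
\end{equation}
In particular $\cN'\geq J$. In the original variables,
\begin{equation}
\cN\geq\Gamma\otimes J,\qquad \Gamma\doteq P^{-2}-S(u).
\label{ineq}
\end{equation}

Causality constrains $\Gamma$. At $\omega=|k|=1$ the left side of Eq.~(\ref{quadric}) is non-negative, so $|k'|\le1$ and $P[\Gamma-S(k)]P=1-S(k')\geq0$. With $\Delta\doteq\Gamma-1$, this gives
\begin{equation}
n^\dagger\Delta n\geq0\quad\text{for all null }n.
\label{nullpos}
\end{equation}

\subsection{Consequences of Lorentz invariance}
By Eq.~(\ref{cov}), the response to $\psi=\theta\times\Psi$ is $\phi=\theta\times\Phi$ for every $\theta\in\mathbb{C}^3$. Apply this to $\theta$ and to $-i\theta$, and put $Y\doteq(-i\Psi,\Phi)$. The two relations are the real and imaginary parts of
\begin{equation}
\cN(\theta\times Y)=J(\theta\times Y).
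\label{ward}
\end{equation}
Define the Hermitian matrices $z_{ij}\doteq Y_i^\dagger JY_j$ and
\begin{equation}
(\Delta*z)_{jm}\doteq\epsilon_{ijk}\epsilon_{lmn}\Delta_{il}z_{kn}.
\end{equation}
For $V=\theta\times Y$ we have $V^\dagger(\Delta\otimes J)V=\theta^\dagger(\Delta*z)\theta$. Since $r\geq2$, $V\neq0$ whenever $\theta\neq0$. Equations (\ref{ineq}) and (\ref{ward}), together with $\cN>0$, give
\begin{equation}
\Delta*z\le0,\qquad 1*z=\tr z-z^T>0 .
\label{two}
\end{equation}
The second inequality shows that $z$ has at least two positive eigenvalues. We deduce $\Delta=0$ in three steps.

First, $\Delta$ has at most one positive eigenvalue. Suppose it had two. Subtracting a small multiple of the identity preserves them and makes $\Delta*z$ negative definite. After a small perturbation $z$ is also invertible. The derivative of the adjugate gives
\begin{equation}
(\Delta*z)^T=(\det z)\,z^{-1}[\tr(z^{-1}\Delta)\,z-\Delta]\,z^{-1}.
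\end{equation}
So the bracket is definite, and $z$ and $\Delta$ can be diagonalized by one congruence. Under it $\Delta*z$ also changes by a congruence, and we get $\Delta_iz_j+\Delta_jz_i<0$ for all $i\neq j$. The diagonal entries of $\Delta$ and $z$ then cannot be positive on the same pair of indices. Up to relabeling this leaves $\Delta_1,\Delta_2>0\geq\Delta_3$ and $z_2,z_3>0\geq z_1$. But then $\Delta_1z_3+\Delta_3z_1>0$, a contradiction.

Second, $\Delta$ has no negative eigenvalue. Otherwise
\begin{equation}
n^\dagger\Delta n\le|\alpha_+\cdot n|^2-|\alpha_-\cdot n|^2,
\end{equation}
where $\alpha_-\neq0$ and $\alpha_+$ is zero or linearly independent of $\alpha_-$. Insert the null vectors $n=(1-x^2,\,i+ix^2,\,2x)$, $x\in\mathbb{C}$, which span $\mathbb{C}^3$. Equation (\ref{nullpos}) excludes $\alpha_+=0$. It also makes the rational function $\alpha_-\cdot n/\alpha_+\cdot n$ bounded, hence constant, contradicting independence.

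Third, with $\Delta\geq0$, Eqs.~(\ref{two}) give
\begin{equation}
0\geq\tr(\Delta*z)=\tr[\Delta^T(1*z)],
\end{equation}
which forces $\Delta=0$. Thus $P=1$, $u=0$ and $\cN'=\cN$. The common cone is the Minkowski cone.

Equations (\ref{squares}) and (\ref{ward}) now give $w(\theta\times Y)=0$ for all $\theta$, that is, $w_lY_i=w_iY_l$. Substituting Eq.~(\ref{form}) in Eq.~(\ref{ward}) yields
\begin{equation}
w_lY_i-\delta_{il}\,w_jY_j=\epsilon_{ilj}(J-\kappa)Y_j .
\end{equation}
One side is symmetric in $i,l$ and the other is antisymmetric, so both vanish. Taking the trace, we find $w_lY_i=0$ and $\kappa Y_i=JY_i$.

Hence $\cN\Lambda Y=J\Lambda Y$ for every complex $3\times3$ matrix $\Lambda$. The real part of this relation says that
\begin{equation}
d\Phi(\Lambda\Psi)=\Lambda\Phi .
\label{gl}
\end{equation}
For $\Lambda=1$ we get $\chi(\Psi)=\cD L$, and Eq.~(\ref{trace}) gives $\cD\Theta=0$. Recalling that causality and $\cD\Theta<0$ require $r=3$, we have proved the following.

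\medskip\noindent
\textbf{Result 2.} \emph{On a causal background with $r\geq2$ and no birefringence, all fronts move at the speed of light and $\cD\Theta=0$. In particular, every causal background with $\cD\Theta<0$ is birefringent.}
\medskip

Causality cannot be omitted here. In Eqs.~(\ref{speeds}) take $A_1=B_1=1$, $B_2=y$ and $A_2=(3y-1)/(1+y)$, with $1/3<y<1$. Put $v^2=y(1+y)/(3y-1)$, $B_0=(3v^2-y)/2$ and $2/A_0=v^2(3-1/y)$. These values can be realized by an invariant polynomial of second degree in $\re M$ and $\im M$. All six modes then have the same velocity $v>1$. This medium is not of Maxwell type, since $B_1/A_1\neq B_2/A_2$.

\subsection{Theories without birefringence}
Let $N\geq2$, and suppose that every background in a connected open set is causal and free of birefringence. Those with $r\geq2$ are dense, so Eq.~(\ref{gl}) holds throughout the set.

Denote the rows of $\Psi$ and $\Phi$ by $\Psi_i,\Phi_i\in\mathbb{C}^N$, and integrate Eq.~(\ref{gl}) for $\Lambda=\operatorname{diag}(1,0,0)$. Under $\Psi_1\to x\Psi_1$, with real $x$ near one, $\Phi_1$ is multiplied by $x$ and $\Phi_2$ is unchanged. The mixed second derivatives of $L$ in $\Psi_1$ and $\Psi_2$ therefore scale as $x$ when computed from $\Phi_1$, and as $1/x$ when computed from $\Phi_2$. They must vanish. The same holds for the other pairs, so locally $\Phi_i$ depends only on $\Psi_i$.

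An off-diagonal $\Lambda$ now gives
\begin{equation}
d\Phi_i\big|_{\Psi_i}(c\Psi_j)=c\,\Phi_j(\Psi_j),\qquad i\neq j,\quad c\in\mathbb{C}.
\end{equation}
The rows vary independently over open sets. It follows that $\Phi_i=\tau\Psi_i$ for one constant complex matrix $\tau$, which is symmetric because $\Phi$ derives from $L$. Integration gives
\begin{equation}
L=\text{const}-\tfrac12\re(\tau_{ab}M^{ab}).
\label{quadratic}
\end{equation}
For a simple group, gauge invariance requires $\tau_{ab}\propto\delta_{ab}$.

\medskip\noindent
\textbf{Result 3.} \emph{For $N\geq2$, a Lagrangian that is causal and free of birefringence on a connected open set of backgrounds has the form (\ref{quadratic}) there. For a simple gauge group it is the classical Yang-Mills Lagrangian, up to a constant and a topological term.}

\section{Conclusions}
The rank of $H+iE$ decides whether the trace anomaly of an asymptotically free theory can coexist with causal propagation. For rank at most two no choice of Lagrangian helps. For rank three the term $\lambda K/2$ suffices at strong fields, and it leaves the anomaly unchanged. Birefringence, found to be possible in \cite{dl}, is present on every causal background with this anomaly. For the isotropic $SU(2)$ field its size is bounded below by Eq.~(\ref{bound}). Independently of the anomaly, causal nonlinear media with a single cone on an open set of backgrounds exist only for one gauge field.

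These statements concern real Lagrangians without derivatives of the field strength. We have not computed the homogeneous part of the QCD effective Lagrangian, and we do not claim that it equals $\lambda K/2$. Likewise, the superluminal fronts at low rank mark a failure of this class of effective descriptions, and do not imply that QCD is acausal.

\end{document}
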